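\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\rme}{{\rm e}}

\begin{document}

\title[Concentration of stationary measures via test functions]
{Concentration of stationary measures via test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give short proofs of the three main theorems of
Huang, Ji, Liu and Yi on zero-noise limits of stationary measures of
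Fokker-Planck equations in a general domain. These theorems assert
that limit measures are invariant and are carried by the global
attractor, that a suitable multiplicative noise drives them onto a
given strong local attractor or off a given strong local repeller,
and that under any normal noise they avoid strongly repelling
equilibria. Each of our estimates is obtained by inserting one
explicit function into the definition of a stationary measure. We use
no elliptic regularity, level set identity, Harnack inequality or
large deviation theory, and we also prove the required existence of
stationary measures. The stabilizing noise is scalar, and it is
additive outside a thin layer.
\end{abstract}

\maketitle

\section{Introduction}

A dissipative system of ordinary differential equations usually has
many invariant sets and invariant measures, and only some of them
remain visible under a small noise. The distribution-based way to find
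these is to take stationary measures of the perturbed system and let
the noise vanish. Consider
\begin{equation}\label{ode}
\dot x=V(x),\qquad x\in\cU,
\end{equation}
where $\cU\subset\R^n$ is open and connected and $V\in C(\cU,\R^n)$
generates a local flow $\varphi^t$. Its It\^o perturbation
${\rm d}x=V(x)\rmd t+G(x)\rmd W$ has the diffusion matrix
$A=(a^{ij})=GG^\top/2$ and the adjoint Fokker-Planck operator
\[
\cL_A=a^{ij}\partial^2_{ij}+V^i\partial_i .
\]
Let $M(\cU)$ be the space of Borel probability measures on $\cU$, with
convergence tested on bounded continuous functions. We call
$\mu\in M(\cU)$ a {\em stationary measure of $\cL_A$} if
\begin{equation}\label{stat}
\int\cL_Af\rmd\mu=0\qquad\hbox{for all }f\in C_0^\infty(\cU).
\end{equation}

Zero-noise limits have been studied by probabilistic and by analytic
means. On the probabilistic side, see \cite{FW} for the large
deviation theory, \cite{DGL,JWZZ} for its extensions to unbounded
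coefficients, and \cite{CDJZ} for the invariance of limit measures of
general stochastic evolution systems. These works start from a
well-posed Markov process. On the analytic side, Huang, Ji, Liu and Yi
\cite{HJLY} worked with \eqref{stat} itself, in an arbitrary domain and
with Sobolev noise coefficients. See also \cite{JSY} for quantitative
versions of their results and \cite{JQSY} for time-periodic ones. Our
purpose is to prove the main results of \cite{HJLY} by elementary
means.

We keep the setting of \cite{HJLY}. Fix $p>n$ and $m\ge n$. Let
$\tilde\cA$ consist of the matrices $GG^\top/2$, where $G$ is
$n\times m$, has rank $n$ everywhere, and has entries in
$W^{1,2p}_{loc}(\cU)$. A net $\cA=\{A_\alpha\}\subset\tilde\cA$ is a
{\em null family} if it tends to $0$ in $W^{1,p}_{loc}(\cU)$, and a
{\em bounded null family} if it tends to $0$ in $L^\infty(\cU)$. A
bounded null family is {\em normal} if for every pre-compact open
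subset $\Omega$ of $\cU$ there is a constant $\kappa$ such that
\begin{equation}\label{normal}
\sup_\Omega|A_\alpha|\le\kappa\inf_\Omega\lambda_{\min}(A_\alpha)
\qquad\hbox{for all }\alpha ,
\end{equation}
where $\lambda_{\min}$ is the smallest eigenvalue. Consider the
sequences $\{\mu_l\}$ in which $\mu_l$ is a stationary measure of
$\cL_{A_l}$, $A_l\in\cA$ and $A_l\to0$. Their limits in $M(\cU)$ are
the {\em $\cA$-limit measures}. If all these sequences are relatively
compact in $M(\cU)$, the stationary measures are said to be
{\em $\cA$-sequentially null compact}. Lyapunov functions are defined
in Section~2, and attractors and repellers in Section~6.

The results to be proved are Theorems A, B and C of \cite{HJLY}.
\medskip

\noindent{\bf Theorem A.} {\em Let $\cA$ be a null family and $\mu$ an
$\cA$-limit measure.
\begin{itemize}
\item[{\rm a)}] {\rm(Invariance)} If $V$ is $C^1$ and $\varphi^t$ is a
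flow on $\cU$, then $\mu$ is invariant under $\varphi^t$.
\item[{\rm b)}] {\rm(LaSalle principle)} If $U_0$ is an entire weak
Lyapunov or anti-Lyapunov function of \eqref{ode} in $\cU$, then $\mu$
is concentrated on $\{V\cdot\nabla U_0=0\}$.
\item[{\rm c)}] {\rm(Local concentration)} If $V$ is $C^1$ and $\cE$
is a strong local attractor or repeller with isolating neighborhood
$\cW$, then $\mu(\cW\setminus\cE)=0$.
\end{itemize}}
\medskip

\noindent{\bf Theorem B.} {\em Let $\cA$ be a null family having a
uniform Lyapunov function in $\cU$.
\begin{itemize}
\item[{\rm a)}] {\rm(Tightness)} Stationary measures exist for every
member of $\cA$ and are $\cA$-sequentially null compact.
\item[{\rm b)}] {\rm(Global concentration)} If $V$ is $C^1$, then
every $\cA$-limit measure is invariant under $\varphi^t$ and is
concentrated on the global attractor.
\end{itemize}}
\medskip

\noindent{\bf Theorem C.} {\em Let $V$ be $C^1$ and let \eqref{ode}
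have a $C^2$ Lyapunov function in $\cU$ with bounded second
derivatives. Then, for every bounded null family $\cA$, stationary
measures exist once $\sup_\cU|A_\alpha|$ is small, they are
$\cA$-sequentially null compact, and the $\cA$-limit measures are
invariant and concentrated on the global attractor. Moreover:
\begin{itemize}
\item[{\rm a)}] {\rm(Stabilization)} For each strong local attractor
there is a normal null family $\cA$, every member of which has a
stationary measure, such that all $\cA$-limit measures are
concentrated on this attractor.
\item[{\rm b)}] {\rm(De-stabilization)} For each strong local repeller
there is a normal null family $\cA$, every member of which has a
stationary measure, such that all $\cA$-limit measures vanish on an
isolating neighborhood of this repeller.
\item[{\rm c)}] {\rm(Instability of repelling equilibria)} For every
normal null family $\cA$, all $\cA$-limit measures vanish on any
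isolating neighborhood of a strongly repelling equilibrium.
\end{itemize}}
\medskip

In \cite{HJLY}, Theorem A b) has the additional hypothesis that $\mu$
is compactly supported. The smallness of $\sup_\cU|A_\alpha|$ in
Theorem C is assumed in the proof given there, and existence can fail
without it (Remark~\ref{small}).

The proofs in \cite{HJLY} rest on four results from the theory of
elliptic equations: the Sobolev regularity of stationary measures, the
level set estimates of \cite{HJLY1,HJLY2}, the existence theorem of
\cite{HJLY2}, and the Harnack inequality with an explicit constant
\cite[Theorem 8.20]{GT}. None of them is needed here. Three
observations take their place.

First, a limit measure is preserved by $\varphi^t$ wherever
$\varphi^t$ is defined, whether or not the flow is complete. This gives
Theorem A a), A c) and B b) together, with no estimate of stationary
measures near an attractor or a repeller.

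Second, Theorem C a), b) only require a comparison of masses, not of
values of densities. We take a defining function $g$ of the isolating
neighborhood and the diffusion matrix $\epsilon I/S'(g)$, where $S$
has slope $1$ except for a steep rise of height $H$. A test function
built from $\rme^{S(g)/\epsilon}$ bounds the mass near $\{g=0\}$ by
$\rme^{-H/\epsilon}$. A high power of a paraboloid shows that, on the
side $\{g\ge0\}$, doubling a ball multiplies its mass by at most
$\rme^{C/\epsilon}$, with $C$ independent of $H$. It remains to take
$H$ large.

Third, Theorem C c) follows from a single test function which does not
depend on the noise, and existence follows from the Hahn-Banach theorem
and the second derivative test at a minimum.

Several ideas are borrowed. The plan of weakening the noise in a layer
and spreading the resulting bound over overlapping balls is that of
\cite{HJLY}. The arguments of Sections 3.1 and 3.2 are localized forms
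of classical ones which also appear there. Testing with functions of a
Lyapunov function is standard \cite[Chapter 2]{BKRS}, and formula
\eqref{chain} below can be viewed as an average over levels of the
integral identity of \cite{HJLY1}. Lemma~\ref{doubling} adapts the
doubling argument of Fabes and Stroock \cite[Lemma 2.0]{FS} to a large
drift, by using an exponent of order $1/\epsilon$. The existence proof
is a non-compact version of the Hahn-Banach construction of harmonic
measures of foliations (see \cite{Ca}).

Section 2 deals with stationary measures of a fixed operator. Theorems
A and B are proved in Section 3, and Theorem C in Section 4. Section 5
illustrates the stabilizing noise in one dimension. The dynamical
notions are collected in an Appendix (Section 6).

Throughout, the subscript in $C_0$ and $C_0^k$ indicates compact
support, $|\cdot|$ is the Euclidean norm of a vector or a matrix,
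$t_+=\max(t,0)$, and $B_r(y)$ is an open ball. Integrals against
measures are taken over $\cU$. We use freely that $\mu_l\to\mu$ implies
$\mu(O)\le\liminf\mu_l(O)$ for open $O$ and $\mu(K)\ge\limsup\mu_l(K)$
for compact $K$.

\section{Preliminary}

By the Sobolev embedding, the members of $\tilde\cA$ are continuous,
and $A_l\to0$ implies locally uniform convergence for both kinds of
null family. In Sections 2 and 3 we use only these two facts and the
positive semi-definiteness of the matrices.

\subsection{Test functions and Lyapunov functions}

A continuous function $U\ge0$ on an open set $\Omega\subset\cU$ is a
{\em compact function} if it does not attain $\rho_M:=\sup_\Omega U$
and $\{U\le\rho\}$ is a compact subset of $\Omega$ for each
$\rho<\rho_M$.

\begin{Definition}
1) A $C^2$ compact function $U$ on $\cU$ is a {\em Lyapunov function
of $\cL_A$} if there are $\gamma>0$ and $\rho_m\in(0,\rho_M)$ such that
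$\cL_AU\le-\gamma$ on $\{U>\rho_m\}$. It is a {\em uniform Lyapunov
function} of $\cA$ if the same $\gamma,\rho_m$ serve for all $A\in\cA$.

2) A $C^1$ compact function $U$ on $\Omega$ is a {\em Lyapunov function
of \eqref{ode}} in $\Omega$ if $V\cdot\nabla U\le-\gamma$ on
$\{U>\rho_m\}$ for some such $\gamma,\rho_m$. It is an {\em entire weak
Lyapunov} (resp. {\em anti-Lyapunov}) {\em function} if
$V\cdot\nabla U\le0$ (resp. $\ge0$) on all of $\Omega$.
\end{Definition}

By a {\em test function} we mean an $f\in C^2(\cU)$ which is constant
outside a compact subset of $\cU$. Subtracting the constant and
mollifying, we see that \eqref{stat} holds for all test functions. If
$g\in C^2(\cU)$, $F\in C^2(\R)$ and $F(g)$ is a test function, then,
with $\psi=F'$, the chain rule turns \eqref{stat} into
\begin{equation}\label{chain}
\int\big[\psi(g)\,\cL_Ag+\psi'(g)\,A\nabla g\cdot\nabla g\big]\rmd\mu=0 .
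\end{equation}

\subsection{Existence and tails of stationary measures}

\begin{Proposition}\label{exist}
Let $U$ be a Lyapunov function of $\cL_A$.
\begin{itemize}
\item[{\rm a)}] $\cL_A$ has a stationary measure.
\item[{\rm b)}] For $\rho_0\in(\rho_m,\rho_M)$, each stationary measure
$\mu$ of $\cL_A$ satisfies
\[
\mu(\{U\ge\rho_0\})\le\frac{2}{\gamma(\rho_0-\rho_m)}
\max_{\{U\le\rho_0\}}A\nabla U\cdot\nabla U .
\]
\end{itemize}
\end{Proposition}

\begin{proof}
a) The function $h=(\cL_AU+\gamma)_+$ belongs to $C_0(\cU)$. For
$f\in C_0^\infty(\cU)$, the function $U+f$ attains its minimum, because
it agrees with the compact function $U$ outside a compact set. At a
minimum point, $0\le\cL_A(U+f)\le h-\gamma+\cL_Af$. Hence
$P(h)\ge\gamma$, where
\[
P(w)=\inf_{f\in C_0^\infty(\cU)}\ \sup_\cU\,(w+\cL_Af),
\qquad w\in C_0(\cU).
\]
Since $w+\cL_Af$ vanishes somewhere, $0\le P(w)\le\sup w$. Also $P$ is
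sublinear and $P(\pm\cL_Af)=0$. The Hahn-Banach theorem gives a linear
functional $\ell\le P$ on $C_0(\cU)$ with $\ell(h)=P(h)>0$. Then
$\ell(\cL_Af)=0$ for all $f\in C_0^\infty(\cU)$, and the inequality
$\ell(w)\le\sup w$ shows that $\ell$ is positive and bounded. By the
Riesz theorem, $\ell$ is a non-zero finite Borel measure. Its
normalization satisfies \eqref{stat}.

b) For $\rho\in(\rho_0,\rho_M)$, choose
$0\le\psi\in C_0^\infty((\rho_m,\rho_M))$ with $\psi=1$ on
$[\rho_0,\rho]$, $\psi'\le2/(\rho_0-\rho_m)$ everywhere, and
$\psi'\le0$ on $[\rho_0,\infty)$. By \eqref{chain} with $g=U$,
\[
\gamma\,\mu(\{\rho_0\le U\le\rho\})
\le\int\psi'(U)A\nabla U\cdot\nabla U\rmd\mu
\le\frac2{\rho_0-\rho_m}\max_{\{U\le\rho_0\}}A\nabla U\cdot\nabla U .
\]
Now let $\rho\to\rho_M$.
\end{proof}

\section{Invariance and concentration of limit measures}

In this section $\cA$ is a null family or a bounded null family, and
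$\mu$ is any $\cA$-limit measure. For $h\in C_0^\infty(\cU)$ and
$A_l\to0$, the functions $\cL_{A_l}h$ converge uniformly to
$V\cdot\nabla h$. Passing to the limit in \eqref{stat} and then
approximating in $C^1$, we get
\begin{equation}\label{liouville}
\int V\cdot\nabla h\rmd\mu=0\qquad\hbox{for all }h\in C_0^1(\cU).
\end{equation}

\subsection{The LaSalle principle}

Theorem A b) is the case $\Omega=\cU$ of the next result.

\begin{Proposition}\label{lasalle}
If $U_0$ is an entire weak Lyapunov or anti-Lyapunov function in an
open set $\Omega\subset\cU$, then $V\cdot\nabla U_0=0$ holds
$\mu$-a.e. in $\Omega$.
\end{Proposition}

\begin{proof}
For $\rho<\sup U_0$, insert $h=(\rho-U_0)_+^2$, extended by zero, into
\eqref{liouville}. The integrand $-2(\rho-U_0)_+V\cdot\nabla U_0$ has
one sign, so $V\cdot\nabla U_0=0$ a.e. on $\{U_0<\rho\}$. These sets
increase to $\Omega$.
\end{proof}

\subsection{Local invariance}

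Let $D_t$ be the open set of points $x$ for which $\varphi^t(x)$ is
defined. If $V$ is $C^1$, then $\varphi^t:D_t\to D_{-t}$ is a $C^1$
diffeomorphism. Theorem A a) and c) are contained in parts b) and c),
respectively, of the following theorem.

\begin{Theorem}\label{inv}
Assume that $V$ is $C^1$.
\begin{itemize}
\item[{\rm a)}] $\mu(\varphi^t(B))=\mu(B)$ for all $t\in\R$ and all
Borel sets $B\subset D_t$.
\item[{\rm b)}] If the orbit of $\mu$-a.e. point exists for all
$t\in\R$, then $\mu$ is invariant.
\item[{\rm c)}] If a compact set $\cE$ attracts {\rm(}resp.
repels{\rm)} every compact subset of an open set $\cW\supset\cE$, then
$\mu(\cW\setminus\cE)=0$.
\end{itemize}
\end{Theorem}

\begin{proof}
a) Let $h\in C_0^1(D_t)$. For $s$ between $0$ and $t$, put
$h_s=h\circ\varphi^{-s}$ on $D_{-s}$ and $h_s=0$ elsewhere. The function
$(s,x)\mapsto h_s(x)$ is $C^1$ and compactly supported, since it
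vanishes off the compact set of points $(s,\varphi^s(y))$ with
$y\in\operatorname{supp}h$. Differentiating $h_s(\varphi^s(y))=h(y)$
gives $\partial_sh_s=-V\cdot\nabla h_s$. By \eqref{liouville},
$\int h_s\rmd\mu$ is constant in $s$. Thus the measures
$B\mapsto\mu(\varphi^t(B))$ and $B\mapsto\mu(B)$ on $D_t$ give the same
integral to every $h\in C_0^1(D_t)$, and so they coincide.

b) By a), the preimage of a Borel set $B$ under $\varphi^t$ has measure
$\mu(B\cap D_{-t})$, which equals $\mu(B)$ by assumption.

c) Let $K\subset\cW$ be compact and $O\supset\cE$ be open. There is a
$t$ with $\varphi^t(K)\subset O$, so $\mu(K)\le\mu(O)$ by a). Taking the
supremum over $K$ and the infimum over $O$ gives $\mu(\cW)\le\mu(\cE)$.
\end{proof}

\subsection{Tightness and global concentration}

\begin{proof}[Proof of Theorem B]
Let $U$ be the uniform Lyapunov function. Existence is
Proposition~\ref{exist} a). Fix $\rho_0\in(\rho_m,\rho_M)$. If
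$A_l\to0$, then by Proposition~\ref{exist} b) the mass of $\mu_l$
outside the compact set $\{U\le\rho_0\}$ tends to $0$. Since any finite
set of measures is tight, the sequence $\{\mu_l\}$ is tight, and
Prokhorov's theorem gives a).

Letting $A_\alpha\to0$ in $\cL_{A_\alpha}U\le-\gamma$ shows that $U$ is
a Lyapunov function of \eqref{ode}. So the global attractor $\cJ$ exists
(Proposition~\ref{app} a)). Theorem~\ref{inv} c) with $\cW=\cU$ gives
$\mu(\cJ)=1$, and then $\mu$ is invariant by Theorem~\ref{inv} b).
\end{proof}

\section{Stabilization and de-stabilization by multiplicative noises}

We now work under the hypotheses of Theorem C. Let $U$ be the given
Lyapunov function and $\cJ$ the global attractor. Choose $\eta>0$ with
$\eta\sup_\cU|D^2U|\le\gamma/2$. Then
\begin{equation}\label{unif}
\cL_AU\le-\gamma/2\ \hbox{ on }\{U>\rho_m\}
\qquad\hbox{whenever }\sup\nolimits_\cU|A|\le\eta .
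\end{equation}
Hence Theorem B, whose proof covers bounded null families, gives the
assertions of Theorem C which precede a). What remains is to locate the
limit measures.

\subsection{Strong local attractors and repellers}

Let $\cE$ be a strong local attractor or repeller with isolating
neighborhood $\cW$. By Proposition~\ref{app} b), there is a test
function $g$ with $\{g=0\}=\partial\cW\ne\emptyset$ and
$V\cdot\nabla g<0$ on $\partial\cW$, such that
\[
\cW=\{g<0\}\ \hbox{ for an attractor},\qquad
\cW=\{g>0\}\ \hbox{ for a repeller}.
\]
In both cases we shall remove all mass from $\{g\ge0\}$.

After multiplying $g$ by a small positive constant, we have
$V\cdot\nabla g+|\nabla g|^2<0$ on $\partial\cW$. As $g$ is a non-zero
constant outside a compact set, there is a $\delta>0$ such that
\begin{equation}\label{layer}
V\cdot\nabla g+|\nabla g|^2\le-2\delta\qquad\hbox{on }\{|g|\le3\delta\}.
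\end{equation}
Fix $0\le\beta\in C_0^\infty((-2\delta,-\delta))$ with integral $1$. For
$H\ge0$ and $\epsilon>0$, define
\begin{equation}\label{noise}
S(t)=t+\delta+H\int_{-\infty}^t\beta(s)\rmd s,\qquad
A_{H,\epsilon}=\frac{\epsilon I}{S'(g)}=\frac{\epsilon I}{1+H\beta(g)} .
\end{equation}
Note that $A_{H,\epsilon}=\epsilon I$ on $\{g>-\delta\}$ for every $H$.

\begin{Lemma}\label{barrier}
There is an $\epsilon_0\in(0,1]$ such that, for all $H\ge0$ and
$\epsilon\le\epsilon_0$, each stationary measure $\mu$ of
$\cL_{A_{H,\epsilon}}$ satisfies
\[
\mu(\{|g|<\delta\})\le\rme^{-H/\epsilon}.
\]
\end{Lemma}

\begin{proof}
Take $0\le\chi\in C_0^\infty((-3\delta,3\delta))$ with $\chi=1$ on
$[-2\delta,\delta]$ and $\chi'\le0$ on $[-2\delta,\infty)$. Choose
$\epsilon_0\le1$ so that $\epsilon_0|\Delta g|\le\delta$ and
$\epsilon_0|\chi'(g)|\,|\nabla g|^2\le\delta$ on $\cU$. For
$\psi=\chi\rme^{S/\epsilon}$, identity \eqref{chain} reads
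\[
-\int\chi\,\rme^{S/\epsilon}
\Big(V\cdot\nabla g+|\nabla g|^2+\frac{\epsilon\Delta g}{S'}\Big)\rmd\mu
=\int\rme^{S/\epsilon}\,\frac{\epsilon\chi'|\nabla g|^2}{S'}\rmd\mu ,
\]
where $\chi$, $S$ and their derivatives are evaluated at $g$. Since
$S'\ge1$, \eqref{layer} shows that the bracket is at most $-\delta$
wherever $\chi\ne0$. On $\{|g|<\delta\}$ we have $\chi=1$ and $S>H$. So
the left side is at least $\delta\rme^{H/\epsilon}\mu(\{|g|<\delta\})$.
The integrand on the right can be positive only where $g<-2\delta$, and
there $S<0$. So the right side is at most $\delta$.
\end{proof}

\begin{Lemma}\label{doubling}
Suppose that $\bar B_{3r}(y)\subset\cU$, and that $A=\epsilon I$ and
$|V|\le v$ on this ball. Then each stationary measure $\mu$ of $\cL_A$
satisfies
\[
\mu(B_{2r}(y))\le\rme^k\mu(B_r(y)),\qquad k=18n+54vr/\epsilon .
\]
\end{Lemma}

\begin{proof}
Put $s=|x-y|/r$ and $q=9-s^2$. On $B_{3r}(y)$ we have
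$|\nabla q|=2s/r$ and
\[
q\,\cL_Aq\ge-9\Big(\frac{2n\epsilon}{r^2}+\frac{6v}{r}\Big)
=-\frac{k\epsilon}{r^2}.
\]
Therefore the test function $f=q_+^{k+2}$ satisfies
\[
\cL_Af=(k+2)\,q_+^k\big[(k+1)\epsilon|\nabla q|^2+q\,\cL_Aq\big]
\ge\frac{k(k+2)\epsilon}{r^2}\,q_+^k\,(4s^2-1),
\]
and \eqref{stat} gives $\int q_+^k(4s^2-1)\rmd\mu\le0$. This integrand
is at least $-9^k$ for $s<1$, at least $5^k$ for $1\le s<2$, and
non-negative for $s\ge2$. Hence
\[
\mu(B_{2r}(y))\le\big(1+(9/5)^k\big)\mu(B_r(y))\le\rme^k\mu(B_r(y)).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem C {\rm a), b)}]
Let $y\in\{g\ge0\}$. Join $y$ to $\partial\cW$ by a path in $\cU$, and
stop the path at its first point $z$ on $\partial\cW$. The stopped path
lies in $\{g\ge0\}$. Choose $r=r_y>0$ so small that its closed
$3r$-neighborhood lies in $\{g>-\delta\}$ and
$B_r(z)\subset\{|g|<\delta\}$. Let $v$ bound $|V|$ on this
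neighborhood, and pick points $y=y_0,\dots,y_N=z$ on the path with
$|y_i-y_{i+1}|\le r$. Since $B_r(y_i)\subset B_{2r}(y_{i+1})$, we can
apply Lemma~\ref{doubling} $N$ times and then Lemma~\ref{barrier}. For
$\epsilon\le\epsilon_0$ and every stationary measure $\mu_\epsilon$ of
$\cL_{A_{H,\epsilon}}$, this gives
\begin{equation}\label{ball}
\mu_\epsilon(B_{r_y}(y))\le\rme^{(C_y-H)/\epsilon},
\qquad C_y=N(18n+54vr).
\end{equation}
Neither $r_y$ nor $C_y$ depends on $H$ or $\epsilon$. Cover the compact
set $\cJ\cap\{g\ge0\}$ by finitely many balls $B_{r_y}(y)$, and fix $H$
larger than the corresponding constants $C_y$.

Let $\cA=\{A_{H,\epsilon}:0<\epsilon\le\min(\epsilon_0,\eta/\sqrt n)\}$,
directed by $\epsilon\to0$. Its members have the form $\epsilon aI$ with
a fixed $C^2$ function $a$ satisfying $(1+H)^{-1}\le a\le1$. They arise
from $G=\sqrt{2\epsilon a}\,(I\ \,0)$, so they lie in $\tilde\cA$ and
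form a normal null family. Each has a stationary measure by
\eqref{unif} and Proposition~\ref{exist} a).

Let $\mu$ be an $\cA$-limit measure. By \eqref{ball}, it vanishes on
every ball of the cover. As $\mu(\cJ)=1$, we get $\mu(\{g\ge0\})=0$. For
a repeller this says that $\mu(\bar\cW)=0$, which proves b). For an
attractor it says that $\mu(\cW)=1$, and Theorem~\ref{inv} c) gives
$\mu(\cE)=1$, which proves a).
\end{proof}

\begin{Remark}
In \cite{HJLY} the family is also arranged so that the diffusion does
not leave $\cU$. This can be done here too. Our estimates involve
$A_{H,\epsilon}$ only on a compact set independent of $\epsilon$, so we
may multiply the family by a smooth $\theta:\cU\to(0,1]$ equal to $1$ on
that set. If $\rho_M<\infty$, choose $\theta$ with
$\theta|\nabla U|^2\le\gamma(\rho_M-U)/2$ outside a compact set and put
$Z=-\log(1-U/\rho_M)$. Otherwise put $Z=U$. By \eqref{unif}, $Z$ is an
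unbounded compact function with $\cL_AZ\le0$ outside a compact set,
which is Khasminskii's condition for non-explosion \cite{Kh}.
\end{Remark}

\subsection{Strongly repelling equilibria}

\begin{proof}[Proof of Theorem C {\rm c)}]
Let $x_0$, $\cW$ and $U_0$ be as in Definition~\ref{rep}, and let
$\mu=\lim\mu_l$ be an $\cA$-limit measure. Proposition~\ref{lasalle}
gives $\mu(\cW\setminus\{x_0\})=0$, so we only have to exclude an atom
at $x_0$.

Fix $\rho\in(0,\sup U_0)$ and let $f=-(\rho-U_0)_+^3$, extended by zero.
This test function is supported in $K=\{U_0\le\rho\}$ and satisfies
$V\cdot\nabla f\ge0$ everywhere. Since
$D^2f(x_0)=3\rho^2D^2U_0(x_0)$ is positive definite, there are $c>0$ and
an open ball $B\subset K$ centered at $x_0$ on which $D^2f\ge cI$. Let
$\kappa$ be as in \eqref{normal} for some $\Omega\supset K$, and put
$\lambda_l=\inf_\Omega\lambda_{\min}(A_l)>0$ and
$C=\kappa\max|D^2f|$. By \eqref{stat},
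\[
0\ge\int\operatorname{tr}(A_lD^2f)\rmd\mu_l
\ge\lambda_l\big[c\,\mu_l(B)-C\mu_l(K\setminus B)\big].
\]
Divide by $\lambda_l$ and let $l\to\infty$. As $B$ is open and
$K\setminus B$ is a compact subset of $\cW\setminus\{x_0\}$, we obtain
$c\,\mu(B)\le C\mu(K\setminus B)=0$.
\end{proof}

\begin{Remark}\label{small}
The field $V(x)=x(1-x^2)/(1+x^4)$ on $\R$ has the Lyapunov function
$x^2$ and the strongly repelling equilibrium $0$. For $A\equiv1$, the
non-negative solutions of $u''=(Vu)'$ are the multiples of
$\exp\int_0^xV$, which decays like $1/|x|$. So there is no stationary
measure, and the existence statement of Theorem C can only concern
small noises.
\end{Remark}

\section{An example of noise selection between two wells}

The height $H$ in \eqref{noise} does have to be large in general. Let
$\cU=\R$ and $V(x)=(x-b)(1-x^2)$ with $0<b<1$. The equilibria $\pm1$
are strong local attractors. Take $\cE=\{1\}$ and $\cW=(c,2)$ with
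$b<c<1$. The operator $\cL_{A_{H,\epsilon}}$ has a stationary measure
with density proportional to
\[
(1+H\beta(g))\,\rme^{-\Phi/\epsilon},\qquad
\Phi(x)=-\int_{-1}^xV(s)\big(1+H\beta(g(s))\big)\rmd s .
\]
The only local minima of $\Phi$ are $\Phi(-1)=0$ and
$\Phi(1)=4b/3-H\sigma$, where $\sigma=\int_c^1V\beta(g)\rmd x$. We have
$\sigma>0$, because $V>0$ on $(c,1)$, $g(c)=0$, and $g(1)<-3\delta$ by
\eqref{layer}. As $\epsilon\to0$, these measures tend to the point mass
at $-1$ if $H<4b/(3\sigma)$, which includes the additive noise $H=0$.
They tend to the point mass at $1$ if $H>4b/(3\sigma)$.

\section{Appendix}

We recall the dynamical notions of \cite{HJLY} and verify two standard
facts used above.

A set $\cE$ is {\em invariant} if $\cE\subset D_t$ and
$\varphi^t(\cE)=\cE$ for all $t\in\R$. A measure is {\em invariant} if
every Borel set has the same measure as its preimage under each
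$\varphi^t$. A compact set $\cE$ {\em attracts} a set $K$ if the forward
orbits of the points of $K$ exist for all time and every neighborhood of
$\cE$ contains $\varphi^t(K)$ for all large $t$. It {\em repels} $K$ if
this holds with time reversed. The {\em global attractor} is the compact
invariant set, unique if it exists, which attracts every compact subset
of $\cU$.

\begin{Definition}
A non-empty compact invariant set $\cE$ is a {\em strong local
attractor} (resp. {\em repeller}) if it attracts (resp. repels) a
connected, positively (resp. negatively) invariant open neighborhood
$\cW$ which is pre-compact in $\cU$, has $C^2$ boundary, and satisfies
$V\cdot\nu<0$ (resp. $V\cdot\nu>0$) on $\partial\cW$. Here $\nu$ is the
outward normal. We call $\cW$ an {\em isolating neighborhood}.
\end{Definition}

\begin{Definition}\label{rep}
An equilibrium $x_0$ is {\em strongly repelling} if a connected open set
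$\cW\ni x_0$, again called an {\em isolating neighborhood}, carries a
$C^2$ compact function $U_0$ with positive definite Hessian such that
$U_0(x_0)=0$, $\nabla U_0(x_0)=0$, and both $U_0$ and
$V\cdot\nabla U_0$ are positive on $\cW\setminus\{x_0\}$.
\end{Definition}

\begin{Proposition}\label{app}
{\rm a)} If \eqref{ode} has a Lyapunov function $U$ in $\cU$, then the
global attractor exists.

{\rm b)} If $\cW$ is an isolating neighborhood of a strong local
attractor {\rm(}resp. repeller{\rm)}, then there is a test function $g$
such that $\{g=0\}=\partial\cW\ne\emptyset$, $V\cdot\nabla g<0$ on
$\partial\cW$, and $\cW=\{g<0\}$ {\rm(}resp. $\cW=\{g>0\}${\rm)}.
\end{Proposition}

\begin{proof}
a) Fix $\rho_0\in(\rho_m,\rho_M)$ and let $K=\{U\le\rho_0\}$. Along an
orbit, $U$ decreases at rate at least $\gamma$ while $U>\rho_m$. So for
$\rho\in[\rho_0,\rho_M)$ the compact set $\{U\le\rho\}$ is positively
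invariant and is carried into $K$ by the time $(\rho-\rho_0)/\gamma$.
The compact sets $\varphi^t(K)$, $t\ge0$, decrease to an invariant set
$\cJ$, and each neighborhood of $\cJ$ contains one of them. Hence $\cJ$
attracts every compact set.

b) The boundary is non-empty because $\cW$ is non-empty, open and
bounded. Cover it by finitely many open sets $O_i$, pre-compact in
$\cU$, with functions $g_i\in C^2(O_i)$ such that $\nabla g_i\ne0$ and
$\cW\cap O_i=\{g_i<0\}$. Use a smooth partition of unity to glue the
$g_i$, the constant $-1$ on $\cW$, and the constant $1$ on
$\cU\setminus\bar\cW$. The result $g_0$ is negative on $\cW$, positive
off $\bar\cW$, and equal to $1$ outside a compact set. On $\partial\cW$
its gradient is a convex combination of the $\nabla g_i$, hence a
positive multiple of $\nu$. Take $g=g_0$ for an attractor and $g=-g_0$
for a repeller.
\end{proof}

\end{document}
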